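\documentclass[12pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsfonts,amssymb,amsmath}
\newcommand{\bp}{{\bf P}}
\newcommand{\be}{{\bf E}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\cC}{{\cal C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]

\begin{document}

\centerline{\Large\bf Exact fluctuations and covered balls}
\smallskip
\centerline{\Large\bf around heavy points of a transient random walk}

\bigskip\bigskip
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\textit{Abstract}: Cs\'aki, F\"oldes and R\'ev\'esz showed that a
symmetric random walk in $Z^d$ has an asymptotically deterministic local time
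profile near its heavy points. For local times up to a finite time their
theorem requires $d\geq5$. We prove it for all $d\geq3$, show that their
condition on the radius is necessary, and find the exact almost sure rate of
convergence. We also determine, with constants, the largest and the smallest
covered radius around heavy points. This proves their conjecture on the covered
radius and identifies the levels of heaviness for which it holds.

\bigskip
\noindent Running title: Fluctuations around heavy points

\section{Introduction and main results}

Let $S_0=0$, $S_n=X_1+\dots+X_n$ be a random walk on $Z^d$, $d\geq3$, with
independent steps of law $p$. We suppose that $p$ is symmetric, that its
support generates $Z^d$ (aperiodicity in the sense of Spitzer \cite{Sp}), and
that it has a finite covariance matrix $Q$. Put
$$
\Vert x\Vert^2=xQ^{-1}x,\qquad B(r)=\{x\in Z^d:\Vert x\Vert\leq r\}.
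$$
Our only other assumption concerns the Green function:
\begin{equation}
G(x):=\sum_{i\geq0}\bp(S_i=x)\sim a\Vert x\Vert^{2-d}\quad(|x|\to\infty),
\qquad a=\frac{\Gamma(d/2-1)}{2\pi^{d/2}\sqrt{\det Q}}.
\label{green}
\end{equation}
This holds under the moment conditions of \cite{CFR}, that is, always for
$d=3$, if $\be|X_1|^2\log(1+|X_1|)<\infty$ for $d=4$, and if
$\be|X_1|^{d-2}<\infty$ for $d\geq5$ (see \cite{Sp}, \cite{U}).

The walk never returns to the origin with probability $\gamma=1/G(0)$, and it
visits $x\neq0$ with probability $g(x)$, where $g=\gamma G$. Let $m_0=1$ and
$m_x=g(x)^2/(1-\gamma)$ for $x\neq0$. We shall use the constants
$$
\lambda=-\frac1{\log(1-\gamma)},\qquad \kappa=\frac{\gamma^2a^2}{1-\gamma},
\qquad \sigma^2=\frac{2-\gamma}{\gamma}.
$$
Thus $m_x\sim\kappa\Vert x\Vert^{4-2d}$.

The local time is $\xi(x,t)=\#\{1\leq i\leq t:S_i=x\}$, $t\leq\infty$. By a
theorem going back to Erd\H os and Taylor \cite{ET}, $\max_x\xi(x,n)\sim
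\lambda\log n$ a.s. Occupation times of finite sets were treated in
\cite{CFRRS}. For simple random walk, the large deviations and the fluctuations
of the maximum were recently found by Li and Zheng \cite{LZ1}, \cite{LZ2}.

To define heavy points, fix deterministic sequences $0\leq\delta_n\leq1$ and
$n\leq t_n\leq\infty$, and put
$$
k_n=(1-\delta_n)\lambda\log n,\qquad h_n=\delta_n\log n,
$$
$$
\cH_n=\{z\in\{S_0,\ldots,S_n\}:\ \xi(z,t_n)\geq k_n\}.
$$
One should think of $h_n$ as the logarithm of the number of heavy points. Given
radii $r_n\geq1$, let
$$
\Delta_n=\max_{z\in\cH_n}\ \max_{x\in B(r_n)}
\left|\frac{\xi(z+x,t_n)}{m_x\lambda\log n}-1\right|,\qquad
\beta_n=r_n^{2d-4}\left(\delta_n+\frac{\log\log n}{\log n}\right).
$$
A maximum over the empty set is $0$, and a minimum over it is $\infty$.

Cs\'aki, F\"oldes and R\'ev\'esz \cite[Theorems 1.1 and 1.2]{CFR} proved that
$\beta_n\to0$ implies $\Delta_n\to0$ a.s. in two cases: $t_n=n$ with $d\geq5$,
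and $t_n=\infty$ with $d\geq3$. They assumed that $\delta_n$ and $r_n$ are
monotone and that $r_{[cn]}/r_n$ is bounded. Our first result removes these
restrictions and adds the converse.

\begin{theorem}
Let $d\geq3$ and $\delta_n\to0$. Then $\Delta_n\to0$ a.s. if and only if
$\beta_n\to0$. In that case $\Delta_n=O(\sqrt{\beta_n})$ a.s., and otherwise
$\limsup\Delta_n>0$ a.s.
\end{theorem}

For growing radii we find the exact size of the error. Statements that need a
heavy point at every large time will be made under the condition
\begin{equation}
\lim_{n\to\infty}\frac{h_n}{\log\log\log n}=\infty .
\label{many}
\end{equation}

\begin{theorem}
Let $d\geq3$, $r_n\to\infty$ and $\beta_n\to0$. Then
$$
\limsup_{n\to\infty}\frac{\Delta_n}{r_n^{d-2}}
\left(\frac{\log n}{h_n+d\log r_n+\log\log n}\right)^{1/2}
=\left(\frac{2\sigma^2}{\kappa\lambda}\right)^{1/2}\quad{\rm a.s.}
$$
If {\rm(\ref{many})} holds, then also
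$$
\liminf_{n\to\infty}\frac{\Delta_n}{r_n^{d-2}}
\left(\frac{\log n}{h_n+d\log r_n}\right)^{1/2}
=\left(\frac{2\sigma^2}{\kappa\lambda}\right)^{1/2}\quad{\rm a.s.}
$$
\end{theorem}

Next we ask how far from a heavy point the nearest unvisited site lies. Let
$$
R_n(z)=\inf\{\Vert x\Vert:\xi(z+x,t_n)=0\},\quad
R_n^+=\max_{z\in\cH_n}R_n(z),\quad R_n^-=\min_{z\in\cH_n}R_n(z).
$$
For $t_n=\infty$, the bound $R_n^-\geq(\log n)^{(1-\eps)/(2d-4)}$ was deduced
in \cite[Corollary 1.2]{CFR}. At this radius the hypothesis $\beta_n\to0$ means
$h_n=o((\log n)^\eps)$. It was conjectured there that
\begin{equation}
R_n^+\leq(\log n)^{(1+\eps)/(2d-4)}.
\label{conj}
\end{equation}
We determine $R_n^+$ without assuming $\delta_n\to0$. Put
$$
\Lambda_n=\frac d{d-2}\log\left(h_n+\sqrt{\log n}\right)-\log(1+h_n),
$$
and let $\rho_n$ be the positive solution of
\begin{equation}
\sqrt{\kappa k_n}\,\rho_n^{2-d}+\sqrt{ah_n\rho_n^{2-d}}=\sqrt{\Lambda_n/\gamma}.
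\label{rho}
\end{equation}
The first term is the contribution of typical excursions from the heavy point.
The second is what can be gained by choosing the best of $e^{h_n}$ points.

\begin{theorem}
Let $d\geq3$, $0\leq\delta_n\leq1$, and assume {\rm(\ref{many})}. Then
$$
\lim_{n\to\infty}R_n^+/\rho_n=1\quad{\rm a.s.}
$$
\end{theorem}

\begin{corollary}
The bound {\rm(\ref{conj})} holds a.s. for every $\eps>0$ and all large $n$ if
and only if $\delta_n\leq(\log n)^{-1/2+o(1)}$. In particular, the conjecture
is true in the setting of {\rm\cite[Corollary 1.2]{CFR}}.
\end{corollary}

\begin{corollary}
Assume {\rm(\ref{many})}.

{\rm(i)} If $h_n=o(\sqrt{\log n\log\log n})$ and $h_n=(\log n)^{\theta+o(1)}$
with $0\leq\theta\leq1/2$, then
$$
R_n^+\sim\left(\frac{(2d-4)\gamma\kappa\lambda}{d-(2d-4)\theta}\,
\frac{\log n}{\log\log n}\right)^{1/(2d-4)}\quad{\rm a.s.}
$$

{\rm(ii)} If $h_n/\sqrt{\log n\log\log n}\to\infty$, then
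$$
R_n^+\sim\left(\frac{(d-2)a\gamma}2\,\frac{h_n}{\log h_n}\right)^{1/(d-2)}
\quad{\rm a.s.}
$$
\end{corollary}

\begin{remark}\rm
For $\delta_n=1$ and $t_n=n$, part (ii) gives the radius of the largest ball
covered anywhere in $n$ steps. For simple random walk the exponent $1/(d-2)$ is
due to Erd\H os and R\'ev\'esz \cite{ER}; for the planar problem see
\cite{DPR}. Li and Shi \cite{LShi} recently studied the covering of a box of
side $N$ by random interlacements, whose cost becomes capacitary below the
level $2G(0)\log N$. The same level, which for the free field goes back to
\cite{BDZ}, lies behind the constant in (ii). We do not use their results.
\end{remark}

\begin{theorem}
Let $d\geq3$ and $\delta_n\to0$. Then
$$
\liminf_{n\to\infty}\frac{(R_n^-)^{2d-4}}{\log n}
\left(h_n+\frac{3d-4}{2d-4}\log\log n\right)=\gamma\kappa\lambda\quad{\rm a.s.}
$$
If {\rm(\ref{many})} holds, then also
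$$
\limsup_{n\to\infty}\frac{(R_n^-)^{2d-4}}{\log n}
\left(h_n+\frac{d}{2d-4}\log\log n\right)=\gamma\kappa\lambda\quad{\rm a.s.}
$$
\end{theorem}

Taking $t_n=n$ and $h_n=\sqrt{\log\log n}$ in Theorems 1.3 and 1.4, we see that
the covered radius around every most visited site is a.s. of the exact order
$(\log n/\log\log n)^{1/(2d-4)}$.

\section{Preliminary facts and results}

We write $L=\log n$, $\ell=\lfloor L\rfloor$ and $h=h_n$, so that
$n(1-\gamma)^{k_n}=e^h$. Positive constants $c,C$ may change from line to line
and may depend on $p$ and on parameters that have been fixed.

\begin{remark}\rm
Suppose that $\bp(A_n)$ tends to zero faster than any power of $L$, and that
the indices $n$ with a given $\ell$ produce at most $\ell^C$ different events
$A_n$. Then a.s. only finitely many $A_n$ occur, by the Borel--Cantelli lemma.
\end{remark}

The bound $\bp(S_i=x)\leq Ci^{-d/2}$ (see \cite{JP}) gives, uniformly in $x$,
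\begin{equation}
\bp(S_i=x\ \text{for some}\ i\geq M)\leq CM^{-1/2}.
\label{late}
\end{equation}
Let $T_x=\inf\{i\geq1:S_i=x\}$ and $T=T_0$. As in \cite{CFR}, put
$q_x=\bp(T<T_x)$ and $s_x=\bp(T_x<T)$ for $x\neq0$. The Markov property and
symmetry give $g(x)=s_x+q_xg(x)$ and $1-\gamma=q_x+s_xg(x)$. Hence
$$
q_x=1-\frac\gamma{1-g(x)^2},\qquad s_x=g(x)(1-q_x),\qquad
q_x+s_x=1-\frac\gamma{1+g(x)}.
$$
Thus $q_x\leq1-\gamma$, and $q_x\to1-\gamma$ as $|x|\to\infty$. The walk can
step to a site outside $\{0,x\}$ and back, so $q_x>0$. This means $m_x<1$, and
it implies $q_x+s_x<\sqrt{1-\gamma}$. Since $g(x)\to0$, there is $b\in(0,1)$
such that
\begin{equation}
q_x+s_x\leq\vartheta:=(1-\gamma)^{(1+b)/2}\qquad\text{for all }x\neq0.
\label{pair}
\end{equation}

An {\it excursion} is the path $(S_0,\ldots,S_T)$ conditioned on $T<\infty$.
For $x\neq0$ let $Z(x)$ be its number of visits to $x$, and let $W_k$ be the
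sum of $k$ independent copies of the field $Z$. We have
\begin{equation}
\bp(Z(x)=i)=\frac{s_x^2q_x^{i-1}}{1-\gamma}=m_x(1-q_x)^2q_x^{i-1},\qquad i\geq1.
\label{law}
\end{equation}
In particular,
\begin{equation}
\be Z(x)=m_x,\qquad \bp(Z(x)>0)=(1-q_x)m_x\geq\gamma m_x .
\label{hit}
\end{equation}
Put $\psi_x(v)=\log\be e^{vZ(x)}$, and fix $v_0>0$ with
$e^{v_0}(1-\gamma/2)<1$.

\begin{lemma}
Uniformly in $x\neq0$ and $|v|\leq v_0$,
\begin{equation}
\psi_x''(v)=m_x(\sigma_x^2+O(v)),
\label{psi}
\end{equation}
where $\sigma_x^2\leq\sigma^2$ and $\sigma_x^2\to\sigma^2$ as $|x|\to\infty$.
If $x,y\neq0$ and $g(x-y)\leq\gamma/2$, then
\begin{equation}
\be\left(Z(x)Z(y)e^{v_0(Z(x)+Z(y))}\right)\leq C\max(m_x,m_y)\,g(x-y).
\label{two}
\end{equation}
\end{lemma}

\proof By (\ref{law}), $\psi_x''(0)=m_x\sigma_x^2$ with
$\sigma_x^2=(1+q_x)/(1-q_x)-m_x$. On $[-v_0,v_0]$ the function $\be e^{vZ(x)}$
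is at least $e^{-v_0}$, and its first three derivatives are $O(m_x)$. So
$\psi_x'''=O(m_x)$, which gives (\ref{psi}).

For (\ref{two}), list the visits of the excursion to $\{x,y\}$. Reaching this
set, returning from it to $0$, and the conditioning together contribute a
factor at most $\max(m_x,m_y)$. A repetition in the list contributes at most
$1-\gamma$, and a change of site at most $g(x-y)$. Summing over the first site
and the position of one change, we get
$$
\bp(Z(x)Z(y)>0,\ Z(x)+Z(y)=i)\leq
2i\max(m_x,m_y)\,g(x-y)(1-\gamma/2)^{i-2}.
$$
Multiply by $i^2e^{v_0i}$ and sum over $i\geq2$. \qed

We now compare the local times around a heavy point with sums over completed
excursions. This avoids any comparison of $\xi(\cdot,n)$ with
$\xi(\cdot,\infty)$, which is the step of \cite{CFR} that needs $d\geq5$.

Extend the walk to negative times with independent steps. Let $\tau_{j,k}$ be
the time of the $k$-th return to $S_j$ after time $j$, with $\tau_{j,0}=j$. It
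is finite with probability $(1-\gamma)^k$. In that case let $W_{j,k}(x)$ count
the visits to $S_j+x$ during $[j,\tau_{j,k}]$. Let $W^*_{j,k}(x)$ count them
from the last visit to $S_j$ before $j$ until $\tau_{j,k+1}$; both endpoints may
be infinite. By the Markov property and time reversal, given
$\tau_{j,k}<\infty$,
\begin{equation}
(W_{j,k},W^*_{j,k})\quad\text{has the law of}\quad(W_k,\ W_k+Y+Y').
\label{legs}
\end{equation}
Here $Y,Y'$ are copies of the field $(\xi(x,T))_{x\neq0}$ of the unconditioned
walk, and $W_k,Y,Y'$ are independent. The total number of visits to a site has
a geometric tail with ratio $1-\gamma$, so $\be e^{v_0Y(x)}\leq C$.

The {\it label} of $z\in\cH_n$ is the pair $(j,k)$, where $j\in[0,n]$ is the
first nonnegative time with $S_j=z$, and $k$ is the number of returns to $z$
during $(j,t_n]$. Then $\xi(z,t_n)\in\{k,k+1\}$ and
\begin{equation}
W_{j,k}(x)\leq\xi(z+x,t_n)\leq W^*_{j,k}(x),\qquad x\neq0.
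\label{sandwich}
\end{equation}
Since $\sum_\ell e^{\ell}(1-\gamma)^{\lambda(\ell+2\log\ell)}<\infty$, a.s. for
large $n$ all labels satisfy
\begin{equation}
k_n-1\leq k\leq\lambda(L+3\log L).
\label{krange}
\end{equation}

\begin{lemma}
For $0<\eps<1$ there is $\eta_0>0$ with the following property. Consider the
assertion that for all $z\in\cH_n$, with label $(j,k)$, and all
$x\in B(r_n)\setminus\{0\}$,
\begin{align}
J\leq\eta_0km_x&\ \Longrightarrow\
|\xi(z+x,t_n)-km_x|\leq(1+\eps)\sigma\sqrt{2km_xJ},\label{reg1}\\
(1+\eps)J\leq\gamma km_x&\ \Longrightarrow\ \xi(z+x,t_n)>0.\label{reg2}
\end{align}

{\rm(i)} With $J=h+d\log r_n+\log L+C$ it holds a.s. for all large $n$.

{\rm(ii)} If $r_n\to\infty$, then with $J=h+d\log r_n$ it holds with
probability tending to one, and hence a.s. for infinitely many $n$.
\end{lemma}

\proof Call $(j,k,x)$ {\it $J$-bad} if $\tau_{j,k}<\infty$ and one of the two
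implications fails when $\xi(z+x,t_n)$ is replaced by some number in
$[W_{j,k}(x),W^*_{j,k}(x)]$. This event decreases in $J$. We claim that
\begin{equation}
\bp((j,k,x)\text{ is $J$-bad})\leq C(1-\gamma)^ke^{-(1+\eps)J},\qquad J>0.
\label{bad}
\end{equation}
For (\ref{reg2}) this follows from (\ref{hit}). For (\ref{reg1}) put
$D=(1+\eps)\sigma\sqrt{2km_xJ}$ and $v=D/(\sigma^2km_x)\leq C\sqrt{\eta_0}$. By
(\ref{psi}) and the exponential Markov inequality with parameters $\pm v$, each
of the events $W_k(x)<km_x-D$ and $W_k(x)+Y(x)+Y'(x)>km_x+D$ has probability at
most
$$
C\exp\left(\tfrac12km_xv^2(\sigma^2+Cv)-vD\right)
\leq C\exp\left(-(1+\eps)^2(1-Cv)J\right).
$$
For small $\eta_0$, this and (\ref{legs}) give (\ref{bad}).

For (i) use $J(\ell,k,x)=(\ell-k/\lambda)_++d\log(2+\Vert x\Vert)+\log\ell$.
The sum of (\ref{bad}) over $\ell\geq1$, $0\leq j\leq e^{\ell+1}$, $k\geq0$ and
$x\neq0$ is at most
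$$
C\sum_\ell\ell^{-1-\eps}\sum_ke^{\ell-k/\lambda-(1+\eps)(\ell-k/\lambda)_+}
\sum_x(2+\Vert x\Vert)^{-d(1+\eps)}<\infty.
$$
For $k\geq k_n-1$ and $x\in B(r_n)$ we have $J(\ell,k,x)\leq h+d\log r_n+\log
L+C$. So (i) follows from the Borel--Cantelli lemma and (\ref{sandwich}).

In (ii), the sum of (\ref{bad}) over $j\leq n$, $k\geq k_n-1$ and
$x\in B(r_n)$ is at most $Ce^{-\eps J}$, which tends to zero. \qed

The next three lemmas show that these bounds are attained.

\begin{lemma}
For $0<\eps<1/2$ there is $\eta_1>0$ such that the following holds for all
$r\geq1/\eta_1$, $k\geq1$ and $u\geq0$. Put $\mu=\kappa kr^{4-2d}$ and
$J=u+d\log r$. In each of the two cases below, with probability at least
$\frac1{12}e^{-(1-\eps/2)u}$ some $x$ with $r/2\leq\Vert x\Vert\leq r$ has the
stated property.

{\rm(A)} If $J\leq\eta_1\mu$: \
$W_k(x)\geq km_x\bigl(1+(1-\eps)\sigma\sqrt{2J/\mu}\bigr)$.

{\rm(B)} If $\gamma\mu\leq(1-\eps)J$: \ $W_k(x)=0$.
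\end{lemma}

\proof We choose $\alpha\in(0,\eps/4)$ small in terms of $\eps$, and then
$\eta_1$ small in terms of $\alpha$. Let
$$
K=\{x\in\lceil r^\alpha\rceil Z^d:(1-\alpha)r\leq\Vert x\Vert\leq r\}.
$$
Then $|K|\geq r^{d(1-\eps/2)}$. For distinct $x,y\in K$ we have
$g(x-y)\leq Cr^{-\alpha}$, and the ratios $km_x/\mu$, $\sigma_x^2/\sigma^2$ and
$(1-q_x)/\gamma$ are $1+O(\alpha)$. We shall construct variables $V_x\geq0$,
$x\in K$, which vanish unless $x$ has the required property, and which satisfy
\begin{equation}
\tfrac12\leq\be V_x\leq1,\qquad V_x\leq e^{(1-\eps/2)J},\qquad
\be V_xV_y\leq e^{CJr^{-\alpha}}\quad(x\neq y).
\label{V}
\end{equation}
This is enough. Indeed, for large $r$,
$$
|K|^{-2}\,\be\Bigl(\sum_xV_x\Bigr)^2\leq|K|^{-1}e^{(1-\eps/2)J}
+e^{CJr^{-\alpha}}\leq3e^{(1-\eps/2)u},
$$
and the Cauchy--Schwarz inequality gives the claimed bound on
$\bp(\sum_xV_x>0)$.

In case (A) let $v=(1-\eps/2)\sigma^{-1}\sqrt{2J/\mu}$. We may assume
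$v\leq\min(\alpha,v_0)$. Put
$$
V_x=e^{vW_k(x)-k\psi_x(v)}\,I\{|W_k(x)-k\psi_x'(v)|\leq\alpha\mu v\}.
$$
If $V_x>0$, then $W_k(x)=km_x(1+(1+O(\alpha))\sigma^2v)$ by (\ref{psi}), so $x$
has the required property. Under the law tilted by the exponential factor,
$W_k(x)$ has mean $k\psi_x'(v)$ and variance at most $C\mu$. Since
$\mu v^2\geq cJ\geq c\log r$, Chebyshev's inequality gives $\be V_x\geq1/2$.
Again by (\ref{psi}),
$$
\log V_x\leq k(v\psi_x'(v)-\psi_x(v))+\alpha\mu v^2
=(1+O(\alpha))(1-\eps/2)^2J\leq(1-\eps/2)J.
$$
By (\ref{two}), the covariance of $e^{vZ(x)}$ and $e^{vZ(y)}$ is at most
$$
\be(e^{vZ(x)}-1)(e^{vZ(y)}-1)\leq Cv^2r^{-\alpha}\mu/k.
$$
Hence $\be V_xV_y\leq(1+Cv^2r^{-\alpha}\mu/k)^k$, and (\ref{V}) follows.

In case (B) let $V_x=I\{W_k(x)=0\}/\bp(W_k(x)=0)$. By (\ref{hit}) the
denominator is $\exp(-(1+O(\alpha))\gamma\mu)\geq e^{-(1-\eps/2)J}$. The
covariance of $I\{Z(x)=0\}$ and $I\{Z(y)=0\}$ is at most
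$\bp(Z(x)Z(y)>0)\leq Cr^{-\alpha}\mu/k$. As $\mu\leq J/\gamma$, we get
(\ref{V}) again. \qed

A {\it pattern of type $(k,M)$} is a set $\cE$ of finite paths from $0$, none
extending another, each with at most $M$ steps and at least $k$ returns to $0$.
Write $\bp(\cE)$ for the probability that the walk begins with one of them. A
path that ends at $0$ may carry a {\it mark}, which is a site $x$ off the path
with $g(x)\leq\gamma/4$. We say that $\cE$ {\it occurs at time $j$} if
\begin{itemize}
\item the walk $(S_{j+i}-S_j)_{i\geq0}$ begins with a path of $\cE$;
\item $S_j$ is not visited during $[j-M,j)$;
\item if that path has a mark $x$, then $S_j+x$ is not visited during
$[j-M,j+2M]$.
\end{itemize}
Let $A(\cE,\ell)$ be the event that $\cE$ occurs at some $j$ with
$[j-M,j+2M]\subset[e^{\ell-1},e^\ell]$. Such events are independent for
different $\ell$. In the next proof two heavy points in one block are excluded
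by means of (\ref{pair}), an estimate from \cite{CFRRS} that is used for the
same purpose in \cite{LZ1}.

\begin{lemma}
There are $c,c_0>0$ such that for large $\ell$ and every pattern of type
$(k,M)$ with $1\leq M\leq e^{\ell/2}$,
\begin{equation}
\bp(A(\cE,\ell)^c)\leq\exp(-ce^\ell\bp(\cE)/M).
\label{crude}
\end{equation}
If moreover $M\vartheta^{2k}\leq c_0\bp(\cE)$, then
\begin{equation}
\bp(A(\cE,\ell)^c)\leq\exp(-ce^\ell\bp(\cE)).
\label{fine}
\end{equation}
\end{lemma}

\proof Given the path of $\cE$, the conditions on the past hold with
probability at least $3\gamma/4$. Independently, the condition on the future
holds with probability at least $3/4$. So $\cE$ occurs at a given time with
probability at least $\gamma\bp(\cE)/2$. The interval $[e^{\ell-1},e^\ell]$
contains at least $ce^\ell/M$ disjoint blocks of length $4M$, with independent
increments. This proves (\ref{crude}).

Suppose that $\cE$ occurs at $i$ and at $j$, where $0<j-i<M$. Then
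$S_i\neq S_j$. If $N$ is the number of visits to $S_i$ during $(i,j]$, the set
$\{S_i,S_j\}$ is visited at least $2k-N$ times after time $j$. By (\ref{pair})
and the Markov property at $j$, the probability of both occurrences is at most
$$
\vartheta^{2k}\,\be\vartheta^{-N}\leq
\vartheta^{2k}\,\be\vartheta^{-\xi(0,\infty)}\leq C\vartheta^{2k},
$$
because $\vartheta>1-\gamma$. By Bonferroni's inequality, $\cE$ occurs in the
second quarter of a given block with probability at least
$\gamma M\bp(\cE)/2-CM^2\vartheta^{2k}$. For small $c_0$ this is at least
$\gamma M\bp(\cE)/4$, and (\ref{fine}) follows. \qed

\begin{lemma}
Let $\delta_n\to0$, $0<\eps<1/2$ and $\iota\in\{0,1\}$. Let $r=r(n)\leq L$ be
integers tending to infinity. Put $k=\lceil k_n\rceil$ and
$u=\lfloor h+\iota\log L\rfloor$, and define $\mu,J$ as in Lemma 2.3. Suppose
that the hypothesis of case {\rm(A)}, or that of case {\rm(B)}, holds for all
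large $n$. Let $D_n$ be the event that some $z\in\cH_n$ and $x\in B(r)$ satisfy,
respectively,
$$
\xi(z+x,t_n)\geq km_x\bigl(1+(1-\eps)\sigma\sqrt{2J/\mu}\bigr)
\qquad\text{or}\qquad\xi(z+x,\infty)=0.
$$

{\rm(i)} If $\iota=1$, then a.s. $D_n$ occurs infinitely often.

{\rm(ii)} If $\iota=0$, then along any fixed subsequence a.s. $D_n$ occurs
infinitely often.

{\rm(iii)} If $\iota=0$ and {\rm(\ref{many})} holds, then a.s. $D_n$ occurs for
all large $n$.
\end{lemma}

\proof Put $M=\lfloor e^{b\ell/2}\rfloor$. Let $\cE_n$ consist of the paths
that end at their $k$-th return to $0$, have at most $M$ steps, and admit a site
$x$ as in Lemma 2.3. In case (B) mark the first such site in a fixed ordering.
By (\ref{late}), $k$ excursions take more than $M$ steps with probability at
most $Ck^{3/2}M^{-1/2}$. Since $u=o(\ell)$, Lemma 2.3 gives
$$
\bp(\cE_n)\geq cn^{-1}e^{h-(1-\eps/2)u}=e^{-(1+o(1))\ell}.
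$$
On the other hand $M\vartheta^{2k}=e^{-(1+b/2+o(1))\ell}$. So (\ref{fine})
applies to $A_n=A(\cE_n,\ell)$, and
$$
\bp(A_n^c)\leq\exp\left(-ce^{h-(1-\eps/2)u}\right).
$$
For $\iota=1$ we get $\bp(A_n)\geq c/\ell$, and for $\iota=0$ we get
$\bp(A_n)\geq c$. Choose one $n$ for each available $\ell$. The second
Borel--Cantelli lemma then gives (i) and (ii) with $A_n$ in place of $D_n$. In
(iii), $\bp(A_n^c)\leq\exp(-ce^{\eps h/2})$ decays faster than any power of
$L$. Since $A_n$ is determined by the integers $\ell,k,r,u\leq C\ell$,
Remark 2.1 applies.

In case (A), $A_n\subset D_n$. In case (B) we must exclude visits to the marked
site at distant times. By (\ref{late}), the probability that
$\tau_{j,k}<\infty$ and $S_j+B(\ell)$ is visited outside the interval
$[j-M,\tau_{j,k}+M]$ is at most $C(1-\gamma)^k\ell^dM^{-1/2}$. The sum over
$j\leq e^\ell$ and $k\geq(1-b/8)\lambda\ell$ is at most
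$C\ell^de^{-b\ell/8}$, which is summable in $\ell$. So a.s. $A_n$ implies $D_n$
for all large $n$. \qed

\section{Proof of Theorem 1.2}

For $\iota\in\{0,1\}$ put
$$
\eta_n=\sigma r_n^{d-2}
\left(\frac{2(h+d\log r_n+\iota\log L)}{\kappa\lambda L}\right)^{1/2}.
$$
We have to show that $\limsup\Delta_n/\eta_n=1$ for $\iota=1$, and that under
(\ref{many}) $\liminf\Delta_n/\eta_n=1$ for $\iota=0$. From $\beta_n\to0$ we
get $\delta_n\to0$, $r_n\leq L$ for large $n$, and $\eta_n\to0$. Since
$\eta_n\geq c\sqrt{(1+h)/L}$, we also have
\begin{equation}
(h+\log L)/L=o(\eta_n).
\label{small}
\end{equation}

By (\ref{krange}) and (\ref{small}), all labels satisfy
$k/(\lambda L)=1+o(\eta_n)$. In particular the terms of $\Delta_n$ with $x=0$
are $o(\eta_n)$. Since $r_n\to\infty$,
\begin{equation}
km_x\geq(1-o(1))\kappa\lambda Lr_n^{4-2d}\qquad\text{uniformly in }x\in B(r_n).
\label{mean}
\end{equation}
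Hence the hypothesis of (\ref{reg1}) is met for large $n$, and its conclusion
gives
$$
\Delta_n\leq(1+\eps+o(1))\eta_n.
$$
By Lemma 2.2 this holds a.s. for all large $n$ if $\iota=1$, and for infinitely
many $n$ if $\iota=0$.

For the lower bounds apply case (A) of Lemma 2.5 with $r=\lfloor r_n\rfloor$.
Its hypothesis holds because $\sigma\sqrt{2J/\mu}\sim\eta_n\to0$. On $D_n$ we
have, by (\ref{small}),
$$
\Delta_n\geq(1-\delta_n)\bigl(1+(1-\eps-o(1))\eta_n\bigr)-1
=(1-\eps-o(1))\eta_n.
$$
This happens a.s. infinitely often if $\iota=1$, and for all large $n$ if
$\iota=0$ and (\ref{many}) holds. Letting $\eps\to0$ proves Theorem 1.2.

\section{Proof of Theorem 1.1}

Suppose that $\beta_n\to0$. By (\ref{krange}) all labels satisfy
$k/(\lambda L)=1+O(\beta_n)$. Also $km_x\geq cLr_n^{4-2d}$ on $B(r_n)$, and the
number $J$ in Lemma 2.2(i) is at most $C(h+\log L)$. Thus
$J/(km_x)\leq C\beta_n$, and (\ref{reg1}) gives $\Delta_n=O(\sqrt{\beta_n})$
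a.s.

Conversely, suppose that $\beta_n\geq\theta>0$ along a subsequence. We may take
$\theta$ as small as we wish. Put
$$
r=\left\lfloor\left(\frac{\theta L}{h+\log L}\right)^{1/(2d-4)}\right\rfloor.
$$
Then $r\to\infty$ because $\delta_n\to0$, and $r\leq r_n$ along the
subsequence. In Lemma 2.5 take $\iota=0$ and $\eps=1/4$. We have
$$
J\sim h+\frac d{2d-4}\log L,\qquad
\mu\sim\frac{\kappa\lambda}\theta(h+\log L).
$$
So $\theta/3\leq\kappa\lambda J/\mu\leq2\theta$ for large $n$, and case (A)
applies if $\theta$ is small. By Lemma 2.5(ii), a.s. for infinitely many $n$ of
the subsequence,
$$
\Delta_n\geq(1-\delta_n)(1+c\sqrt\theta)-1.
$$
Hence $\limsup\Delta_n>0$ a.s., and Theorem 1.1 is proved.

\section{Proof of Theorem 1.3}

Write $\rho=\rho_n$, $\Lambda=\Lambda_n$ and $H=\sqrt{\Lambda/\gamma}$. The
definition gives $c\log L\leq\Lambda\leq C\log L$. By (\ref{rho}), $\rho^{d-2}$
is of the order $h/H^2+\sqrt{k_n}/H$. As $k_n=\lambda(L-h)$, it follows that
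\begin{equation}
c\,\frac{h+\sqrt L}{\log L}\leq\rho^{d-2}\leq C(h+\sqrt L),\qquad
\rho^d=(1+h)e^{(1+o(1))\Lambda}.
\label{size}
\end{equation}

For $0<\alpha<1/2$ and an integer $s\geq1$ consider the shell
\begin{equation}
K=\{y\in sZ^d:(1-\alpha)R\leq\Vert y\Vert\leq R\}.
\label{shell}
\end{equation}

\begin{lemma}
Fix $\alpha$ and $s$. As $R\to\infty$, uniformly in $x\in B(R)$,
$$
1-o(1)\leq\frac{R^{d-2}}{a|K|}\sum_{y\in K}G(x-y)\leq(1-\alpha)^{2-d}+o(1).
$$
For fixed $\eta>0$, the terms with $\Vert x-y\Vert\leq\eta R$ contribute at most
$C\eta^2+o(1)$ to the middle expression, where $C$ does not depend on $\eta$.
\end{lemma}

\proof The last assertion follows from (\ref{green}) and $|K|\geq cR^d$. By
(\ref{green}) the other terms form a Riemann sum. Letting $\eta\to0$, we see
that the expression differs by $o(1)$ from the average of
$\Vert x/R-y\Vert^{2-d}$ over the real shell $1-\alpha\leq\Vert y\Vert\leq1$.
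After the change of variables by $Q^{-1/2}$, Newton's theorem shows that the
average over the sphere of radius $t$ is $\max(t,\Vert x\Vert/R)^{2-d}$. \qed

Both halves of the proof use the following Markov chains. Let $P$ be the
transition operator of the walk. Take $q>0$ and a finitely supported function
$\nu\geq0$ with $\nu(0)=0$. Put
\begin{equation}
f=G*\nu,\qquad F=qG+f,\qquad p_F(x,y)=\frac{p(y-x)F(y)}{PF(x)}.
\label{chain}
\end{equation}
Then $F-PF=q{\bf 1}_0+\nu$. The chain $p_F$ is irreducible and reversible with
respect to $\pi=F\cdot PF$. It is recurrent, because $1/F$ tends to infinity
and is $p_F$-harmonic outside a finite set. Denote its law by $\bp_F$. For a
path $\omega=(\omega_0,\ldots,\omega_N)$ with a given starting point,
\begin{equation}
\bp_F(\omega)=\bp(\omega)\,\frac{F(\omega_N)}{PF(\omega_0)}
\prod_{0<i<N}\frac{F(\omega_i)}{PF(\omega_i)}.
\label{density}
\end{equation}
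In particular, for $F=g$ (that is, $q=\gamma$ and $\nu=0$) the excursions of
the chain from $0$ are the excursions of Section 2. In this case
$\pi(0)=1-\gamma$ and $\pi(x)=g(x)^2$ for $x\neq0$.

\bigskip\noindent{\bf The upper bound.}
We use the following comparison of Lupu \cite{Lu}, in the form proved by Zhai
\cite[Theorem 3.1]{Z}.

\medskip\noindent{\bf Theorem A.} {\it Consider a finite connected network with
conductances $c_{xy}$ (loops are allowed) and root $o$, and put
$c_x=\sum_yc_{xy}$. Let $\chi$ be its Gaussian free field: $\chi$ is centered,
$\chi_o=0$, and $\be(\chi_x-\chi_y)^2$ is the effective resistance between $x$
and $y$. Run the walk on the network from $o$, with mean one exponential
holding times, until it has spent time $c_ot$ at $o$. Let $c_x{\cal L}_x$ be the
time it has spent at $x$. Then the field $(\sqrt{2{\cal L}_x})$ is
stochastically dominated by $(\max(\chi_x+\sqrt{2t},0))$.}

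\medskip
Let $\Pi(k,R)$ be the probability that $W_k>0$ on $B(R)\setminus\{0\}$. The
Gaussian part of the next proof is a version of the entropic repulsion bound of
Bolthausen, Deuschel and Zeitouni \cite{BDZ}.

\begin{lemma}
For $\eps>0$, all large $R$, all $k\geq1$ and all $u\geq0$,
$$
\Pi(k,R)\leq Ce^{-u}+C\exp\left(-cR^de^{-(1+\eps)\gamma D^2}\right),
$$
where $D=\sqrt{\kappa k}\,R^{2-d}+\sqrt{auR^{2-d}}$.
\end{lemma}

\proof Fix a small $\alpha$. We first choose $s$ so that, as a quadratic form,
\begin{equation}
(G(x-y))_{x,y\in K}\geq\varsigma^2\,{\rm Id},\qquad
\varsigma^2=(1-\alpha)/\gamma .
\label{posdef}
\end{equation}
Each operator $P^{2i}({\rm Id}+P)$ is nonnegative definite. So $G$ dominates,
as a quadratic form, the summable kernel $G_N(x)=\sum_{i<2N}\bp(S_i=x)$. Take
$N$ with $G_N(0)>(1-\alpha/2)/\gamma$, and then $s$ with
$\sum_{0\neq x\in sZ^d}G_N(x)<\alpha/(2\gamma)$. Diagonal dominance gives
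(\ref{posdef}).

The chain $p_g$ observed on $K\cup\{0\}$ is the walk on a finite network with
$c_x=\pi(x)$ and root $0$. The covariance $\be\chi_x\chi_y$ is the Green
function of this chain killed at $0$, divided by $\pi(y)$. By (\ref{density}),
the field $g\chi$ therefore has covariance $G(x-y)-G(0)g(x)g(y)$, which is the
Green function of the original walk killed at $0$. Let $\phi_0$ be an
independent centered normal variable with variance $G(0)$. Then
$\phi_x=g(x)(\chi_x+\phi_0)$ has covariance $G(x-y)$.

Apply Theorem A with $t=k/(1-\gamma)$. The number of excursions is Poisson with
mean $k$ and is independent of the excursions themselves. It is at least $k$
with probability at least $c$. Also $\bp(\phi_0\geq0)=1/2$ and
$\sqrt{2t}\,g(x)=\sqrt{2km_x}$. Therefore
$$
\Pi(k,R)\leq C\,\bp(\phi_x>-w\text{ for all }x\in K),\qquad
w=\max_{x\in K}\sqrt{2km_x}.
$$

By (\ref{posdef}), $\phi$ on $K$ has the law of the sum of a centered Gaussian
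field $\phi'$ and independent centered normal variables of variance
$\varsigma^2$. Let $\bar\phi$ be the average of $\phi'$ over $K$. By Lemma 5.1
its variance is at most $V=(1+C\alpha)aR^{2-d}$. The standard normal
distribution function $\Phi$ is log-concave, so the last probability equals
$$
\be\prod_{x\in K}\Phi\left(\frac{\phi'_x+w}\varsigma\right)
\leq\be\,\Phi\left(\frac{\bar\phi+w}\varsigma\right)^{|K|}
\leq e^{-u}+\Phi(z)^{|K|},\qquad z=\frac{w+\sqrt{2Vu}}\varsigma .
$$
Here $z^2/2\leq(1+O(\alpha))\gamma D^2$, $|K|\geq cR^d$ and
$1-\Phi(z)\geq ce^{-(1+\alpha)z^2/2}$. The lemma follows for small $\alpha$.
\qed

We must also allow for the fields $Y,Y'$ in (\ref{legs}). Let
$A\subset B(R)\setminus\{0\}$. If the walk has visited all of $A$ before $T$,
then from the site at which it completes $A$ it returns to $0$ with probability
at least $cR^{2-d}$. Hence
$$
\bp(Y>0\text{ on }A)\leq CR^{d-2}\,\bp(Z>0\text{ on }A).
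$$
Use this twice, each time for the set left uncovered by the other fields. We
obtain
\begin{equation}
\bp(W_k+Y+Y'>0\text{ on }B(R)\setminus\{0\})\leq CR^{2d-4}\,\Pi(k+2,R).
\label{close}
\end{equation}

Now fix $\theta>1$, and put $R=\lfloor\theta^{1/(d-2)}\rho\rfloor$ and
$u=h+\log^2L$. Apply Lemma 5.2 with $k+2$ excursions, where $k\geq0$ satisfies
(\ref{krange}). Since $k+2-k_n\leq C(h+\log L)$, (\ref{rho}) and (\ref{size})
give $D\leq(\theta^{-1/2}+o(1))H$. For small $\eps$ there is thus $\zeta>0$
such that, by (\ref{size}),
$$
cR^de^{-(1+\eps)\gamma D^2}\geq(1+h)e^{\zeta\Lambda}\geq u
$$
for large $n$. So $\Pi(k+2,R)\leq Ce^{-u}$.

Consider the event that for some $0\leq j\leq e^{\ell+1}$ and some $k$
satisfying (\ref{krange}), we have $\tau_{j,k}<\infty$ and $W^*_{j,k}>0$ on
$B(R)\setminus\{0\}$. By (\ref{legs}) and (\ref{close}) its probability is at
most
$$
Ce^hR^{2d-4}e^{-u}\leq L^Ce^{-\log^2L}.
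$$
The event is determined by $\ell$, $R$ and the range of $k$, so Remark 2.1
applies. By (\ref{sandwich}), a.s. $R_n^+\leq R$ for large $n$. Hence
$\limsup R_n^+/\rho_n\leq1$ a.s.

\bigskip\noindent{\bf The lower bound.}
We change the law of the excursions by means of (\ref{chain}). Tilting by a
potential and then applying the entropy inequality is the method of Li and
Sznitman \cite{LS} and Li \cite{Li} for disconnection problems.

\begin{lemma}
Let $h\to\infty$, $0<\theta<1$ and $R=\lfloor\theta^{1/(d-2)}\rho\rfloor$. There
are $\zeta>0$ and an integer $A$ such that for large $n$,
$$
\bp\left(\xi(0,\ell^A)\geq k_n,\ \xi(x,\ell^A)>0\text{ for all }x\in B(R)\right)
\geq n^{-1}e^{\zeta h}.
$$
\end{lemma}

\proof Put $k=\lceil\max(k_n,\sqrt L)\rceil$. If $k_n<\sqrt L$, then $h\sim L$.
So in all cases
\begin{equation}
(1-\gamma)^k\geq n^{-1}e^{(1-o(1))h}.
\label{ret}
\end{equation}

{\it Step 1: the choice of $F$.} Let $K$ be the shell (\ref{shell}) with $s=1$
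and $\alpha$ small. Let $\nu$ be uniform on $K$ with total mass
$\theta^{3/4}\sqrt{h\rho^{d-2}/a}$. By Lemma 5.1 and (\ref{rho}),
\begin{equation}
(\theta^{-1/4}-o(1))\sqrt{ah\rho^{2-d}}\leq f\leq CH\ \text{ on }B(R),\qquad
\sum_x\nu(x)f(x)\leq\theta^{1/3}h.
\label{energy}
\end{equation}
Choose $q$ so that
$$
\pi(0)=\bigl(q/\gamma+f(0)\bigr)\bigl((1-\gamma)q/\gamma+f(0)\bigr)=k.
$$
This is possible because $H^2=o(k)$, and then $qa\sim\sqrt{\kappa k}$. From
(\ref{green}), (\ref{rho}) and (\ref{energy}) we get, for large $n$,
\begin{equation}
H_1:=\theta^{-1/5}H\leq F\leq C\sqrt L\ \text{ on }B(R),\qquad H=o(F(0)).
\label{height}
\end{equation}
Run the chain $p_F$ from $0$ until its $k$-th return. As $\pi(0)=k$, the
expected number of visits to any site $x$ before that time is $\pi(x)$.

{\it Step 2: the entropy.} By (\ref{density}), the relative entropy of this
path with respect to $k$ excursions of Section 2 is
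$$
{\rm Ent}=\pi(0)\log\frac{(1-\gamma)F(0)}{PF(0)}
+\sum_{x\neq0}\pi(x)\log\frac{F(x)}{PF(x)}.
$$
Use $\log y\leq y-1$. The first term is at most
$F(0)(q-\gamma F(0))=-\gamma F(0)f(0)\leq-qf(0)$. The sum is at most
$\sum\nu F=qf(0)+\sum\nu f$. Hence
\begin{equation}
{\rm Ent}\leq\theta^{1/3}h.
\label{ent}
\end{equation}

{\it Step 3: the unvisited sites.} Fix $x\in B(R)\setminus\{0\}$ and put
$\cC_x=\pi(0)\bp_F(T_x<T)$. The path misses $x$ with probability
$(1-\cC_x/k)^k\leq e^{-\cC_x}$. We claim that, uniformly in $x$,
\begin{equation}
\cC_x\geq(1-o(1))\gamma H_1^2.
\label{cond}
\end{equation}
We may assume that $\cC_x\leq\gamma H_1^2$. Let $U(y)$ be the probability that
the chain started at $y$ reaches $x$ before $0$, with $U(x)=1$ and $U(0)=0$. By
recurrence and reversibility, $U-p_FU$ equals $\cC_x/\pi(x)$ at $x$, equals
$-\cC_x/\pi(0)$ at $0$, and vanishes elsewhere. Therefore
$$
UF-P(UF)=U\nu+\frac{\cC_x}{F(x)}{\bf 1}_x-\frac{\cC_x}{F(0)}{\bf 1}_0.
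$$
Since $UF$ vanishes at infinity, it is the convolution of the right side with
$G$. Evaluating this convolution at $0$ and at $x$, we find
\begin{align}
\sum_yG(y)U(y)\nu(y)&\leq\frac{\cC_x}{\gamma F(0)}=o(H),\label{at0}\\
F(x)&\leq\sum_yG(x-y)U(y)\nu(y)+\frac{\cC_x}{\gamma F(x)}.\label{atx}
\end{align}
In (\ref{atx}), the terms with $\Vert x-y\Vert\leq\eta R$ contribute at most
$(C\eta^2+o(1))H$, by Lemma 5.1. For the other $y\in K$ we have
$G(x-y)\leq C\eta^{2-d}G(y)$, so by (\ref{at0}) they contribute $o(H)$. As
$\eta$ is arbitrary, the sum in (\ref{atx}) is $o(H)$. Since $F(x)\geq H_1$,
(\ref{cond}) follows.

Now $\gamma H_1^2=\theta^{-2/5}\Lambda$. By (\ref{size}), (\ref{cond}) and
Markov's inequality, there is $\zeta_1>0$ such that, with $\bp_F$-probability
tending to one, the path misses at most $(1+h)e^{-\zeta_1\Lambda}$ sites of
$B(R)$.

{\it Step 4: the duration.} Cut the path at its visits to $B(R)$. By
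(\ref{size}) and (\ref{height}), the expected number of pieces is
$\sum_{y\in B(R)}\pi(y)\leq L^C$. We have $F=PF$ outside $B(R)$. So by
(\ref{density}) and (\ref{late}), the expected number of pieces longer than $M$
is at most
$$
CM^{-1/2}\sum_{y,y'\in B(R)}F(y)F(y')\leq L^CM^{-1/2}.
$$
Hence, for a suitable constant $A_1$, the path has at most $L^{A_1}$ steps with
$\bp_F$-probability tending to one.

{\it Step 5: conclusion.} Let $\Omega_n$ be the intersection of the events
obtained in Steps 3 and 4. By the entropy inequality and (\ref{ent}), $k$
excursions of Section 2 realize $\Omega_n$ with probability at least
$$
\exp\left(-\frac{{\rm Ent}+\log2}{\bp_F(\Omega_n)}\right)
\geq e^{-(\theta^{1/3}+o(1))h}.
$$
After its $k$-th return, let the original walk visit the missing sites one after
another. By (\ref{green}) and (\ref{late}), it goes from any site of $B(R)$ to
any other within $R^{2d}$ steps with probability at least $cR^{2-d}$. So it
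visits all missing sites within $L^C$ further steps with probability at least
$$
\exp\left(-C(1+h)e^{-\zeta_1\Lambda}\log R\right)=e^{-o(h)}.
$$
Together with (\ref{ret}), this proves the lemma for any
$0<\zeta<1-\theta^{1/3}$. \qed

Let $\cE_n$ be the set of paths of $\ell^A$ steps that realize the event of
Lemma 5.3. It is a pattern of type $(\lceil k_n\rceil,\ell^A)$ without marks. If
$h\geq\log^2L$, we use (\ref{crude}). If $h<\log^2L$, then
$\ell^A\vartheta^{2k_n}=e^{-(1+b+o(1))\ell}$, and we may use (\ref{fine}). In
both cases, for large $n$,
$$
\bp(A(\cE_n,\ell)^c)\leq\exp(-e^{\zeta h/2}).
$$
By (\ref{many}) this decays faster than any power of $L$. The event is
determined by $\ell$, $\lceil k_n\rceil$ and $R$, so Remark 2.1 applies. On
$A(\cE_n,\ell)$ we have $R_n^+\geq R$. Letting $\theta\to1$ completes the proof
of Theorem 1.3.

\bigskip\noindent{\bf Proof of Corollaries 1.1 and 1.2.}
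Replacing $h$ by $\max(h,\log L)$ ensures (\ref{many}). It can only increase
$R_n^+$, and it changes nothing at indices with $h\geq\log L$. By (\ref{size}),
$\rho^{d-2}=(h+\sqrt L)^{1+o(1)}$, so Corollary 1.1 follows from Theorem 1.3.

In case (i) of Corollary 1.2, the second term of (\ref{rho}) is $o(H)$, and
$\Lambda\sim(d/(2d-4)-\theta)\log L$. In case (ii), the first term is $o(H)$,
and $\Lambda\sim2(d-2)^{-1}\log h$. Solving for $\rho$ gives the two formulas.
\qed

\section{Proof of Theorem 1.4}

For $\iota\in\{0,1\}$ and $\theta>0$ put
$$
\Gamma_n=h+\left(\frac d{2d-4}+\iota\right)\log L,\qquad
r_n=\left\lfloor\left(\frac{\theta\gamma\kappa\lambda L}{\Gamma_n}
\right)^{1/(2d-4)}\right\rfloor .
$$
Since $\delta_n\to0$, we have $r_n\to\infty$. Since
$\log\Gamma_n=o(\Gamma_n)$, we also have
\begin{equation}
h+d\log r_n+\iota\log L\sim\Gamma_n,\qquad
\gamma\kappa\lambda Lr_n^{4-2d}\sim\Gamma_n/\theta .
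\label{balance}
\end{equation}

Let $\theta<1$ and take $\eps$ small. By (\ref{krange}) all labels satisfy
$k\sim\lambda L$, so (\ref{mean}) holds. By (\ref{balance}), the hypothesis of
(\ref{reg2}) is then met throughout $B(r_n)\setminus\{0\}$. Lemma 2.2 shows that
a.s. $R_n^-\geq r_n$ for all large $n$ if $\iota=1$, and for infinitely many $n$
if $\iota=0$.

Let $\theta>1$ and take $\eps$ small. By (\ref{balance}), case (B) of Lemma 2.5
applies with $r=r_n$. Hence a.s. $R_n^-\leq r_n$ for infinitely many $n$ if
$\iota=1$, and for all large $n$ if $\iota=0$ and (\ref{many}) holds.

Letting $\theta\to1$, we obtain the first assertion of Theorem 1.4 from
$\iota=1$ and the second from $\iota=0$.

\end{document}
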